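\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\twosum}{\oplus_2}
\newcommand{\pin}[1]{\overset{#1}{\oplus_2} U_{2,4}}
\DeclareMathOperator{\core}{core}

\title{On the groups whose gain-graphic matroids\\ are definable in monadic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask for which groups $\Gamma$ a sentence of monadic second-order logic characterises the $\Gamma$-gain-graphic matroids.
Funk, Mayhew, and Newman conjectured that no infinite group has this property.
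We disprove their conjecture, and show that an abelian group has the property if and only if it has finite exponent.
More generally, we answer the question for every group having a subgroup of finite index whose derived subgroup is finite.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group.
A \emph{$\Gamma$-labelling} of a graph $G$ assigns mutually inverse elements of $\Gamma$ to the two directions of each edge.
Multiplying along a walk gives the \emph{label} of the walk, and a cycle is \emph{balanced} if a walk once around it has label $1$.
No theta subgraph then contains exactly two balanced cycles.
Any pair $\Om=(G,\Bb)$ in which the set $\Bb$ of balanced cycles has this \emph{theta property} is a \emph{biased graph}, and those coming from $\Gamma$-labellings are \emph{$\Gamma$-labellable}.
Zaslavsky \cite{Z1,Z2} attached to each biased graph $\Om$ its \emph{frame matroid} $F(\Om)$.
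A set of edges is independent in $F(\Om)$ when it contains no balanced cycle and none of its components contains two cycles.
The frame matroids of $\Gamma$-labellable biased graphs are the \emph{$\Gamma$-gain-graphic} matroids, and we write $\Ff_\Gamma$ for this class.
The trivial group gives the graphic matroids and the group of order two gives the signed-graphic matroids.
In general, $\Ff_\Gamma$ is to the Dowling geometries over $\Gamma$ what the class of matroids representable over a field is to its projective geometries.

A class of matroids is \emph{definable} if it is characterised by a single sentence that quantifies over subsets of the ground set and refers to their independence (see Section \ref{sec:logic}).
The matroids representable over an infinite field do not form a definable class \cite{MNW}.
Over a finite field, definability is a consequence of Rota's conjecture, of which a proof has been announced \cite{GGW}.
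Funk, Mayhew, and Newman proposed the same dichotomy for groups.

\begin{conj*}[{\cite[Conjecture 1.5]{FMN}}]
If $\Gamma$ is an infinite group, then $\Ff_\Gamma$ is not definable.
\end{conj*}

They noted that this holds when $\Gamma$ has elements of unbounded order, and named the infinite direct powers of finite groups as an open case.
Funk, Matthews, and Mayhew \cite{FMM} proved the conjecture for groups that are not uniformly locally finite.
They also proved it for groups with an infinite \emph{conviviality graph}, a graph recording which extensions of a finite subgroup can be amalgamated inside $\Gamma$.
Moreover, $\Ff_\Gamma$ has infinitely many excluded minors whenever $\Gamma$ is infinite \cite{DFP14}, so no sentence can be had by listing them.

The conjecture is nevertheless false.
Let $H$ be a finite group and let $K$ be a normal subgroup of $H$.
The \emph{fibre power} $\Gamma(H,K)$ is the group of those infinite sequences in $H$ whose terms all lie in one coset of $K$.
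It is infinite unless $K=1$, and $\Gamma(H,H)$ is the infinite direct power of $H$.

\begin{thm} \label{thm:main}
If $\Gamma$ is a fibre power of a finite group, then $\Ff_\Gamma$ is definable.
\end{thm}

Call two groups \emph{locally equivalent} if they have the same finitely generated subgroups, up to isomorphism.
Locally equivalent groups give the same class of matroids.
Within a large family of groups, we show that Theorem \ref{thm:main} accounts for every definable class.
This remains true if sentences may count modulo fixed integers, in which case we say that a class is \emph{counting-definable}.

\begin{thm} \label{thm:classification}
Let $\Gamma$ be a group having a subgroup of finite index whose derived subgroup is finite.
The following are equivalent.
\begin{enumerate}
\item $\Ff_\Gamma$ is definable.
\item $\Ff_\Gamma$ is counting-definable.
\item $\Gamma$ is locally equivalent to a fibre power of a finite group.
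\end{enumerate}
If $\Gamma$ is abelian, these hold if and only if $\Gamma$ has finite exponent.
\end{thm}

The necessity of the third condition comes from two restrictions that apply to all groups.
A countable group or module is \emph{$\aleph_0$-categorical} if, for each $k$, its automorphism group has finitely many orbits on $k$-tuples.
A \emph{symplectic sequence} of length $n$ in a group is a sequence of $n$ pairs $(a_i,b_i)$ such that elements with different indices commute, and the commutators $[a_i,b_i]$ all equal the same non-identity element.

\begin{thm} \label{thm:necessary}
Let $\Gamma$ be an infinite group for which $\Ff_\Gamma$ is counting-definable.
Then
\begin{enumerate}
\item $\Gamma$ is locally equivalent to a countable $\aleph_0$-categorical group, and
\item the symplectic sequences in $\Gamma$ have bounded length.
\end{enumerate}
\end{thm}

The first restriction is in essence a model-theoretic form of those in \cite{FMM}.
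The second is of a different kind.
For instance, the countably infinite extraspecial group of odd exponent $p$ is $\aleph_0$-categorical \cite{Felgner}, but has arbitrarily long symplectic sequences.

Both halves of the paper rest on an idea of DeVos, Funk, and Pivotto \cite{DFP}.
They showed that a 2-separation of a frame matroid can always be displayed in some biased graph.
It follows that taking a 2-sum with $U_{2,4}$ amounts to demanding that the basepoint be an unbalanced loop.
In Section \ref{sec:2sums} we carry this over to $\Ff_\Gamma$, and so reduce Theorem \ref{thm:main} to 3-connected matroids with prescribed loops.
In Section \ref{sec:stars} we show that one formula recovers the vertices of every unbalanced labelled graph representing such a matroid.
Recovering vertices from cocircuits is also the strategy used for bicircular matroids in \cite{FMN}.
Section \ref{sec:proofmain} proves Theorem \ref{thm:main}.
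In Section \ref{sec:systems} we use $U_{2,4}$ in the opposite direction, to force a representation and thereby turn equations over $\Gamma$ into matroids.
Section \ref{sec:proofrest} proves the other two theorems.

These results settle the conjecture, but they do not decide definability for every group.
We do not know whether the three conditions of Theorem \ref{thm:classification} are equivalent without its hypothesis.

\subsection{Standard notions: rank, connectivity, switching}

Graphs are finite, may have loops and parallel edges, and have no isolated vertices unless they are induced subgraphs.
An edge with distinct ends is a \emph{link}.
The \emph{star} of a vertex is the set of all edges incident with it, loops included.
We identify a set $X$ of edges with the subgraph it forms, and call it \emph{balanced} if all its cycles are balanced.
If $X$ has vertex set $V(X)$ and has $b(X)$ balanced components, then its rank in $F(\Om)$ is
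\begin{equation} \label{eq:rank}
r(X)=|V(X)|-b(X).
\end{equation}
Every circuit of $F(\Om)$ is a connected subgraph.
When $\Gamma$ is non-trivial, the $\Gamma$-labellable biased graphs are closed under minors, and so is $\Ff_\Gamma$ \cite{Z1,Z2}.

For a matroid on $E$, put $\lambda(X)=r(X)+r(E\setminus X)-r(E)$.
A \emph{2-separation} of a connected matroid is a partition $(X,E \setminus X)$ with $\lambda(X)=1$ and at least two elements on each side.
Each one expresses the matroid as a 2-sum $M_1 \twosum M_2$ of two connected matroids isomorphic to proper minors \cite{Oxley}.
Sets $X$ and $Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$.

To \emph{switch} a labelling $\phi$ by $\eta\colon V(G)\to\Gamma$ is to give each edge $e$ from $u$ to $v$ the new label $\eta(u)^{-1}\phi(e)\eta(v)$.
Switching preserves the balanced cycles, and any balanced subgraph can be switched to have all labels $1$.
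Hence a subgraph carrying a closed walk with label other than $1$ is unbalanced.

A \emph{pinch} of a graph $G$ is obtained by identifying two vertices $u,v$, and declaring unbalanced just those cycles that come from $u$-$v$ paths.
Its frame matroid is the cycle matroid of $G$ \cite{DFP}.
A pinch is labellable by every non-trivial group: give all edges label $1$, and switch at $u$ by a non-identity element before identifying.

\subsection{Working with monadic logic} \label{sec:logic}

We use the language $\mathit{MS}_0$ of \cite{FMN,MNW}.
It is interpreted in set systems.
Variables range over subsets of the ground set, and the atomic formulas say that one set contains another or that a set is independent.
A class is definable if some sentence holds in exactly those set systems that are matroids of the class.
For counting-definability we also allow the atomic formulas $|X|\equiv p \pmod q$.

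The following are routinely expressed in $\mathit{MS}_0$ (see \cite[Section 3]{FMN}): the matroid axioms; circuits, cocircuits, and flats of a given corank; the components of a restriction; skewness; 2-separations; and the presence of a given minor.
So is the equivalence relation generated by an expressible relation on elements.
Any formula can be applied to the minor $M/C\setminus D$, with $C$ and $D$ as variables.

We also need the composition theorem for disjoint unions (see \cite[Chapter 5]{CE}).

\begin{thm} \label{thm:composition}
Fix a finite relational signature and a counting monadic second-order sentence.
There is a function $\tau$ on finite structures, taking finitely many values, such that the truth of the sentence in the disjoint union of $\mathfrak A$ and $\mathfrak B$ depends only on $\tau(\mathfrak A)$ and $\tau(\mathfrak B)$.
\end{thm}

\section{2-sums of gain-graphic matroids and matroidals} \label{sec:2sums}

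Throughout this section $\Gamma$ is a non-trivial group.
We adapt the results of \cite[Sections 2 and 3]{DFP} to $\Ff_\Gamma$.

\paragraph{Matroidals.}
As in \cite{DFP}, a \emph{matroidal} is a pair $(M,L)$ with $M$ a matroid and $L\subseteq E(M)$.
A \emph{representation} of it is a biased graph $\Om$ such that $F(\Om)=M$ and each member of $L$ is an unbalanced loop of $\Om$.
We call $(M,L)$ \emph{$\Gamma$-frame} if it has a $\Gamma$-labellable representation.

Two examples will be needed.
If $M$ is graphic and $e$ is not a loop, then $(M,\{e\})$ is $\Gamma$-frame, by pinching the ends of $e$.
Also $(U_{2,4},\{e\})$ is $\Gamma$-frame: take an unbalanced 2-cycle with an unbalanced loop at each vertex.

\subsection{Summing labelled graphs}

Two operations on biased graphs produce the 2-sum of their frame matroids on basepoints $e_1,e_2$ \cite[Proposition 2.3]{DFP}.
In a \emph{loop-sum} the basepoints are unbalanced loops.
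We identify their vertices and delete both loops.
In a \emph{link-sum} the basepoints are links and one summand is balanced.
We identify the two links and delete the result, and a cycle meeting both summands takes the bias of the corresponding cycle of the other summand.
Both operations preserve $\Gamma$-labellability.
For the link-sum, switch so that the basepoints and the balanced summand have all labels $1$.

\begin{thm}[{\cite[Theorem 2.6 and Proposition 2.4]{DFP}}] \label{thm:tame}
Let $M=M_1\twosum M_2$ be connected.
If $(M,L)$ has a representation, then it has one that is a loop-sum or link-sum of biased graphs representing $M_1$ and $M_2$.
\end{thm}

\begin{lem} \label{lem:2sum}
For $i=1,2$, let $M_i$ be a connected matroid with at least three elements, and let $L_i \subseteq E(M_i)$ avoid the basepoint $e_i$.
Then $(M_1\twosum M_2,L_1\cup L_2)$ is $\Gamma$-frame if and only if either
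\begin{enumerate}
\item for some $i$, $M_i$ is graphic, $L_i=\emptyset$, and $(M_{3-i},L_{3-i})$ is $\Gamma$-frame; or
\item $(M_i,L_i\cup\{e_i\})$ is $\Gamma$-frame for both $i$.
\end{enumerate}
\end{lem}

\begin{proof}
If 2 holds, take a loop-sum.
If 1 holds, take a labellable representation of $(M_{3-i},L_{3-i})$.
Use a link-sum if its basepoint is a link.
Otherwise use a loop-sum with a pinch of a graph for $M_i$.

For the converse, we check that the proof of Theorem \ref{thm:tame} turns a $\Gamma$-labellable representation into a $\Gamma$-labellable one.
That proof alters the representation in only three ways.
\begin{itemize}
\item A balanced representation is first replaced by a pinch.
\item In \cite[Lemma 2.5]{DFP}, balanced pieces attached at two vertices are replaced by links.
All but one of these links are contracted, the last is subdivided, and the pieces are restored by link-sums.
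\item In \cite[Theorem 2.6]{DFP}, a representation whose two sides share three vertices is replaced by a new one.
In each of the three cases there, the new one is assembled at cut vertices from biased subgraphs of the old one and pinches of graphs.
\end{itemize}
Pinches are $\Gamma$-labellable.
Minors, subdivisions, link-sums, and unions at a cut vertex preserve $\Gamma$-labellability.
So we have a $\Gamma$-labellable representation that is a loop-sum or a link-sum.
In a loop-sum each summand is a biased subgraph with a loop added, and 2 holds.
In a link-sum one summand is balanced, and the other is obtained by reducing the balanced side to a single link, so 1 holds.
\end{proof}

Write $N\pin{L}$ for the result of 2-summing a copy of $U_{2,4}$ onto each element of $L$.
The next lemma is the analogue of \cite[Theorem 3.9]{DFP}.

\begin{lem} \label{lem:pin}
Let $N$ be a connected matroid with at least three elements.
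Then $N\pin{L}\in\Ff_\Gamma$ if and only if $(N,L)$ is $\Gamma$-frame.
\end{lem}

\begin{proof}
Consider the 2-sum of a connected matroid $N'$ with $U_{2,4}$ on an element $e\notin L'$.
By Lemma \ref{lem:2sum} and our two examples, $(N'\twosum U_{2,4},L')$ is $\Gamma$-frame if and only if $(N',L'\cup\{e\})$ is.
Apply this once for each element of $L$.
\end{proof}

\subsection{Excluded minors}

A \emph{wedge} is a three-element set that is both a circuit and a cocircuit.
A matroid is \emph{reduced} if it is connected, has more than 18 elements, and each of its 2-separations has a wedge as one side.

Let $M$ be reduced.
Two wedges cannot share exactly one element, by orthogonality.
They cannot share exactly two, since their union would have $\lambda=0$.
So the wedges are disjoint.
Each is a side of a 2-separation whose corresponding summand is $U_{2,4}$.
From each wedge delete one element and contract another.
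Let $N$ be the resulting minor and let $L$ consist of the remaining elements of the wedges.
Then $M=N\pin{L}$, and $N$ has at least seven elements.
A 2-separation of $N$ would give one of $M$ with neither side a wedge, so $N$ is 3-connected.
We call $(N,L)$ a \emph{reduction} of $M$.

\begin{lem} \label{lem:exminor}
Every excluded minor for $\Ff_\Gamma$ with more than 18 elements is reduced.
\end{lem}

\begin{proof}
We follow the proof of \cite[Theorem 3.2]{DFP}.
An excluded minor $M$ is connected, as $\Ff_\Gamma$ is closed under direct sums.
Suppose a 2-separation gives $M=M_1\twosum M_2$, on basepoints $e_1,e_2$.
Both summands lie in $\Ff_\Gamma$, so by Lemma \ref{lem:2sum} neither is graphic.

By theorems of Tutte and Seymour (see \cite{Oxley} or \cite[Theorem 3.3]{DFP}), each element of a connected non-graphic matroid lies in a minor isomorphic to one of
\[ U_{2,4},\ F_7,\ F_7^*,\ M^*(K_5),\ M^*(K_{3,3}),\ M^*(K_{3,3}'), \]
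where $K_{3,3}'$ is $K_{3,3}$ with two non-adjacent vertices joined.
Let $N_i$ be such a minor of $M_i$ containing $e_i$.
The minor $N_1\twosum N_2$ of $M$ has at most 18 elements, so it lies in $\Ff_\Gamma$.
By Lemma \ref{lem:2sum}, each $N_i$ has a representation with an unbalanced loop.
Of the six matroids only $U_{2,4}$ has one \cite[Section 3]{DFP}.

If neither $M_i$ is $U_{2,4}$, then $M_1\twosum N_2$ and $N_1\twosum M_2$ are proper minors of $M$.
Lemma \ref{lem:2sum} then makes both matroidals $(M_i,\{e_i\})$ $\Gamma$-frame, and so puts $M$ in $\Ff_\Gamma$.
Hence some $M_i$ is $U_{2,4}$, and its side of the separation is a wedge.
\end{proof}

\section{Recovering the vertices} \label{sec:stars}

A matroid may be represented by many biased graphs, of which only some are $\Gamma$-labellable.
It is therefore not enough to recover one of them.
In this section we show that a fixed number of parameters can single out any unbalanced labelled graph we wish.

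\begin{thm} \label{thm:stars}
There is an $\mathit{MS}_0$ formula $\mathrm{Star}(D;W_1,\ldots,W_{14})$ with the following property.
Let $\Om$ be an unbalanced biased graph, labellable by some group, such that $F(\Om)$ is 3-connected and has rank at least three.
Then for some choice of $W_1,\ldots,W_{14}$, the sets $D$ satisfying the formula in $F(\Om)$ are exactly the stars of $\Om$.
\end{thm}

For the rest of the section fix such an $\Om=(G,\Bb)$ and a labelling of it.
Let $G=(V,E)$ and $M=F(\Om)$.
The matroid $M$ is simple and has no coloops.
The graph $G$ is connected, and $r(M)=|V|$.
Indeed $G$ is 2-connected.
A separation of $G$ at a cut vertex has $\lambda\le1$ by (\ref{eq:rank}), so one of its sides would be a single pendant link, and hence a coloop.

For $J\subseteq V$, let $\partial J$ be the set of vertices outside $J$ with a neighbour in $J$.
If $J$ is non-empty and misses at least two vertices, then $|\partial J|\ge2$.
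When $G[J]$ is balanced, we say that $w\in\partial J$ \emph{unbalances} $J$ if some unbalanced cycle of length at least two has all its vertices in $J\cup\{w\}$.

\begin{obs} \label{obs:two}
If $G[J]$ is connected and balanced and $|\partial J|=2$, then some vertex of $\partial J$ unbalances $J$.
\end{obs}

\begin{proof}
Suppose not, and switch so that $G[J]$ has all labels $1$.
For each $w\in\partial J$, the edges from $w$ to $J$ then have a common label.
So the set $X$ of edges incident with $J$ is balanced, and $r(X)=|J|+1$.
Since $r(E\setminus X)\le|V|-|J|$, we have $\lambda(X)\le1$.
As $|X|\ge2$, it follows that $|E\setminus X|\le1$.
There are no coloops, so $X$ spans $M$.
But $r(M)=|V|\ge|J|+2$.
\end{proof}

A vertex is \emph{balancing} if it lies on every unbalanced cycle.
There is at most one such vertex.
For if $u$ and $v$ were both balancing, then a component of $G-\{u,v\}$ would violate Observation \ref{obs:two}.

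\subsection{Roots}

A \emph{root} is a connected unbalanced subgraph with at least two vertices.
A root will let us find the vertices outside it, so we first need a few roots with little in common.

\begin{lem} \label{lem:roots}
There are four roots, not necessarily distinct, such that at most two vertices lie in all of them.
\end{lem}

\begin{proof}
A loop together with an incident link is a root on two vertices, so assume that $G$ has no loops.
Let $U$ be an unbalanced cycle.
We are done if some unbalanced cycle meets $U$ in at most two vertices.
We are also done if some theta has three unbalanced cycles.
Assume that neither happens.

Let $v\in V(U)$ be non-balancing, and let $C$ be an unbalanced cycle avoiding $v$.
Switch so that the path $U-v$ has all labels $1$.
The vertices of $U$ divide $C$ into paths, and one of these, $Q_v$, has label other than $1$.
So $U\cup Q_v$ is a theta whose cycle avoiding $v$ is unbalanced.
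Let $I_v$ be the arc of $U$ that joins the ends of $Q_v$ and passes through $v$.
The third cycle $I_v\cup Q_v$ must be balanced, so $I_v$ and $Q_v$ have the same label.

Regard $U$ as a circle and each $I_v$ as an open arc of it.
Choose a minimal subfamily of these arcs having the same union.
No point lies in three chosen arcs, and no chosen arc contains another.
Hence each meets at most two others, and they can be divided into three classes of pairwise disjoint arcs.

For each class, walk around $U$, following $Q_v$ in place of each arc $I_v$ of the class.
This closed walk has label other than $1$, so its edges form a root.
The root avoids every vertex inside an arc of the class.
A vertex common to $U$ and these three roots is therefore balancing.
\end{proof}

\subsection{Lobes} \label{sec:lobes}

Fix a root $R$.
For $R\subseteq S\subseteq E$, let $\core(S)$ be the union of the components of the matroid $M|S$ that meet $R$.
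Call $S$ a \emph{core} if $\core(S)=S$.
Since circuits are connected subgraphs, every core is connected and unbalanced.

For $v\notin V(R)$, put $C_v=\core(E(G-v))$.
This is the largest core that avoids $v$.
Let $Y_v=V\setminus(V(C_v)\cup\{v\})$.
The vertex sets of the components of $G[Y_v]$ are the \emph{lobes} of $v$.

\begin{obs} \label{obs:lobe}
The set $C_v$ contains every edge with both ends in $V(C_v)$.
If $Y$ is a lobe of $v$, then $\partial Y=\{u,v\}$ for some $u\in V(C_v)$, and the edges of $G-v$ incident with $Y$ form a balanced set.
Consequently $v$ unbalances $Y$, and no other vertex unbalances a subset of $Y$.
\end{obs}

\begin{proof}
Every subset of $E(G-v)\setminus C_v$ is skew to $C_v$.
This gives the first statement.
Let $X$ be the set of edges of $G-v$ incident with $Y$.
It is connected, and it meets $V(C_v)$ in $j\ge1$ vertices because $G-v$ is connected.
Then
\[ |Y|=r(C_v\cup X)-r(C_v)=r(X)=|Y|+j-b(X), \]
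so $j=b(X)=1$.
By 2-connectivity $v\in\partial Y$.
The last statement now follows from Observation \ref{obs:two}.
\end{proof}

\begin{lem} \label{lem:disjoint}
Lobes of distinct vertices are disjoint.
\end{lem}

\begin{proof}
Suppose that a lobe $Y$ of $v$ meets a lobe $Y'$ of $v'$.
Both miss $V(R)$, so $|\partial(Y\cup Y')|\ge2$.
The function $|\partial(\cdot)|$ is submodular, so $|\partial(Y\cap Y')|\le2$.
By Observation \ref{obs:two}, some vertex unbalances a component of $G[Y\cap Y']$.
By Observation \ref{obs:lobe}, this vertex equals both $v$ and $v'$.
\end{proof}

Call $v$ and $y$ \emph{twins} if $Y_v=\{y\}$ and $Y_y=\{v\}$.
By Observation \ref{obs:lobe} and the simplicity of $M$, twins are joined by at least two edges, and each is incident with exactly one further edge.

\begin{lem} \label{lem:twins}
If $y\in Y_v$ and $y$ has a lobe, then $v$ and $y$ are twins.
\end{lem}

\begin{proof}
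Let $Y$ be the lobe of $v$ containing $y$, and let $Y'$ be a lobe of $y$.
Write $\partial Y=\{u,v\}$ and $\partial Y'=\{y,z\}$.
By Lemma \ref{lem:disjoint}, the neighbours of $y$ in $Y'$ lie in $\{u,v\}$.
If $Y'$ contained both $u$ and $v$, then $\partial(Y\cup Y')\subseteq\{z\}$, which is impossible.
So $y$ has just one neighbour in $Y'$.
As $y$ unbalances $Y'$, it lies on an unbalanced 2-cycle with this neighbour.
By Observation \ref{obs:lobe} the neighbour is $v$.

Now $v\in Y'$, so the roles of $v$ and $y$ may be exchanged.
Thus $y$ is the only neighbour of $v$ in $Y$.
A component of $G[Y\setminus\{y\}]$ would have just $u$ and $y$ as neighbours, and neither could unbalance it.
Hence $Y=\{y\}$, and likewise $Y'=\{v\}$.
Since $M$ is simple, each of $v$ and $y$ is incident with just one edge not joining them.
Another lobe of either would need two such edges.
\end{proof}

The vertices outside $R$ thus fall into three kinds.
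Those without lobes are \emph{plain}.
Some of the others are twins.
We call the rest \emph{hubs}.
Every vertex in a lobe of a hub is plain.

\subsection{Proof of Theorem \ref{thm:stars}}

\begin{lem} \label{lem:oneroot}
There is a formula in $D,R,P,Z$ such that, for every root $R$ and some choice of $P$ and $Z$, it is satisfied by exactly the stars $D$ of the vertices outside $R$.
\end{lem}

\begin{proof}
Being a core is expressible in terms of $R$.
By (\ref{eq:rank}), a core $S$ that is a flat contains all edges with both ends in $V(S)$, and its corank is $|V\setminus V(S)|$.
We treat the three kinds of vertex in turn.

\emph{Plain vertices.}
Their stars are exactly the complements of the cores that are hyperplanes.

\emph{Twins.}
Let $P$ be the set of all edges that join a pair of twins.
Let $S$ be a core that is a flat of corank two and does not contain $P$.
Then $S$ avoids some twin $v$, so $S\subseteq C_v$, and by rank $S=C_v$.
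Conversely, $C_v$ is such a core for every twin $v$.
The complement of $S$ consists of the edges in $P\setminus S$ and two more.
The stars of the two twins are obtained by adding one of these two edges to $P\setminus S$.

\emph{Hubs.}
For a lobe $Y$ of a hub $v$, let $Z_Y$ be the set of edges with one end in $Y$ and the other in $Y\cup\{v\}$.
Let $Z$ be the union of all these sets.
Lobes are disjoint, their vertices are plain, and hubs are not plain.
So the sets $Z_Y$ are the classes of the equivalence relation on $Z$ generated by membership in a common star of a plain vertex.
They can therefore be recognised by a formula.

Each $Z_Y$ is connected and unbalanced, with vertex set $Y\cup\{v\}$.
By (\ref{eq:rank}), a core is skew to $Z_Y$ if and only if the two share no vertex.
Hence $C_v$ is the largest core skew to $Z_Y$.
Next, $Y_v$ consists of the plain vertices whose stars miss $C_v$.
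Finally, the star of $v$ consists of
\begin{itemize}
\item the edges outside $C_v$ that lie in the star of no vertex of $Y_v$, and
\item the edges of $Z$ that lie in the star of exactly one vertex of $Y_v$.
\end{itemize}
Each of these descriptions is expressible in $\mathit{MS}_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stars}]
Take the disjunction of four copies of the formula of Lemma \ref{lem:oneroot}, one for each root given by Lemma \ref{lem:roots}.
This uses twelve parameters and yields all but at most two stars.
Allow also $D=W_{13}$ and $D=W_{14}$, and choose these to be stars that include any missing ones.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proofmain}

A labelling by an infinite group cannot be encoded in a bounded number of sets.
For a fibre power this does not matter, since each unbalanced cycle needs only one coordinate to witness it.
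Call an $H$-labelling of a biased graph \emph{admissible} if it gives label $1$ to every cycle in $\Bb$.

\begin{obs} \label{obs:fibre}
A biased graph is $\Gamma(H,K)$-labellable if and only if it has an admissible $H$-labelling $\alpha$ with the following property.
For every unbalanced cycle $C$, some admissible $H$-labelling $\beta_C$ agrees with $\alpha$ modulo $K$ on every edge and gives $C$ a label other than $1$.
\end{obs}

\begin{proof}
Given a $\Gamma(H,K)$-labelling, let $\alpha$ be its first coordinate, and let $\beta_C$ be a coordinate in which the label of $C$ is not $1$.
Conversely, use the finitely many labellings $\beta_C$ as the first coordinates, and use $\alpha$ for all the rest.
\end{proof}

\begin{lem} \label{lem:phi}
Let $\Gamma=\Gamma(H,K)$ be non-trivial.
There is an $\mathit{MS}_0$ formula $\Phi(L)$ that holds in a 3-connected matroid $N$ with at least seven elements if and only if $(N,L)$ is $\Gamma$-frame.
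\end{lem}

\begin{proof}
If $N$ has rank two, then $N=U_{2,n}$, and each representation has two vertices.
So $(N,L)$ is $\Gamma$-frame if and only if $|L|\le2$ and $n\le|\Gamma|+2$.
This is expressible, the second condition being vacuous when $\Gamma$ is infinite.

For rank at least three, $\Phi$ says that there are sets $W_1,\ldots,W_{14}$ for which the following hold.
\begin{enumerate}
\item The sets satisfying $\mathrm{Star}$ are non-empty, and each element lies in one or two of them.
The graph $G$ having these sets as its stars is connected.
\item Let $\Bb$ be the set of cycles of $G$ that are dependent in $N$.
A set is independent in $N$ if and only if it contains no member of $\Bb$ and none of its components contains two cycles.
\item Every element of $L$ is a loop of $G$.
\item The pair $(G,\Bb)$ satisfies the condition of Observation \ref{obs:fibre}.
\end{enumerate}
These conditions imply that $(N,L)$ is $\Gamma$-frame.
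Conversely, a $\Gamma$-frame matroidal has an unbalanced labellable representation, since a balanced one may be pinched.
This representation is connected and has at least three vertices, so distinct vertices have distinct stars.
Theorem \ref{thm:stars} now supplies the required sets.

The first three conditions are plainly expressible.
For the fourth we use a standard device (see \cite{CE}).
Quantify over a vertex $o$ and a spanning tree $T$ such that, for every link, one end lies on the path in $T$ from the other end to $o$.
A depth-first search tree has this property.
Direct each link towards its end further from $o$ in $T$; the directions of loops are immaterial.
An $H$-labelling is then a partition of $E(G)$ into $|H|$ sets.
Name each vertex other than $o$ by the first edge of its path to $o$, so that we may also quantify over maps $\eta\colon V(G)\to H$.
A cycle has label $1$ if and only if, for some such $\eta$, each of its edges from $u$ to $v$ has label $\eta(u)^{-1}\eta(v)$.
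So the fourth condition is expressible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Gamma$ is trivial, use Tutte's five excluded minors for graphic matroids.
Otherwise, take a sentence saying that
\begin{itemize}
\item the set system is a matroid,
\item it has none of the finitely many excluded minors for $\Ff_\Gamma$ with at most 18 elements, and
\item every reduction $(N,L)$ of every reduced minor satisfies $\Phi$.
\end{itemize}
By Lemmas \ref{lem:pin} and \ref{lem:phi}, the last clause says that every reduced minor lies in $\Ff_\Gamma$.
So each member of $\Ff_\Gamma$ satisfies the sentence.
Any other matroid contains an excluded minor, and by Lemma \ref{lem:exminor} violates the second or third clause.
\end{proof}

\section{Systems of equations} \label{sec:systems}

In this section $\Gamma$ is infinite.
We show that if $\Ff_\Gamma$ is counting-definable, then a bounded amount of information about each of two systems of equations decides whether they can be solved together.
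Arguments of this type underlie \cite{FMM,MNW}.
The added feature here is that unboundedly many variables of one system may be required to commute with unboundedly many of the other.

Fix \emph{public} variables $c_1,\ldots,c_k$.
A \emph{$k$-system} $\Sigma$ consists of a finite set $X$ of \emph{private} variables, four subsets $X_1,\ldots,X_4$ of $X$, and finitely many equations $w=1$, where $w$ is a group word in the public and private variables.
A \emph{solution} gives each variable a non-identity value in $\Gamma$, gives distinct private variables distinct values, and satisfies the equations.

Let $\Sigma$ and $\Sigma'$ be $k$-systems, with their private variables taken to be disjoint.
They are \emph{compatible} if they have solutions that agree on the public variables and satisfy
\begin{equation} \label{eq:commute}
ab=\bar b\bar a \iff a=\bar a \text{ and } b=\bar b
\end{equation}
for each $s$, all $a,\bar a\in X_s\cup\{1\}$, and all $b,\bar b\in X_s'\cup\{1\}$.
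In particular, each member of $X_s$ must commute with each member of $X_s'$.
If all the distinguished subsets are empty, (\ref{eq:commute}) is vacuous.

\begin{thm} \label{thm:index}
Suppose $\Ff_\Gamma$ is counting-definable.
For each $k$ there is a function $\tau$ on $k$-systems, taking finitely many values, such that whether $\Sigma$ and $\Sigma'$ are compatible depends only on $\tau(\Sigma)$ and $\tau(\Sigma')$.
\end{thm}

We prove this by building a set system $M(\Sigma,\Sigma')$ in three steps.

\subsection{From systems to matroids}

\paragraph{The skeleton.}
For a set $S$ of variables, an \emph{$S$-bundle} is a set of parallel directed edges, one named by each member of $S\cup\{1\}$.
Edges named $1$ are \emph{unit} edges.
Start with a vertex $o$.
For each of the sets $\{c_1\},\ldots,\{c_k\},X,X'$, add a \emph{pendant} bundle from $o$ to a new vertex.
For each $s\in\{1,\ldots,4\}$, add three new vertices $p,q,r$, together with
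\begin{itemize}
\item $X_s$-bundles from $o$ to $p$ and from $r$ to $q$, and
\item $X_s'$-bundles from $p$ to $q$ and from $o$ to $r$.
\end{itemize}
Call the resulting graph $G_0$.
Its cycles are the 2-cycles within bundles and the 4-cycles $opqr$.
A 4-cycle is \emph{matched} if its opposite edges have equal names.

Extend each edge to a closed walk at $o$ by means of unit edges.
Using the pendant bundles, each word in the variables then becomes a closed walk at $o$.
Let $\Ww$ consist of the following closed walks.
For each equation $w=1$ of either system, take the walk for $w$.
For each non-unit edge of a non-pendant bundle, take the walk for that edge, followed by the reverse of the walk for the variable naming it.
By inserting unit edges we may assume that each walk has length at least three.
Each walk \emph{belongs} to one of the two systems, and uses no edge named by a private variable of the other.

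Call a $\Gamma$-labelling of $G_0$ \emph{good} if its balanced cycles are exactly the matched 4-cycles and it gives every walk in $\Ww$ label $1$.
In a good labelling the unit edges form a balanced subgraph, so they can be switched to have label $1$.
Hence $\Sigma$ and $\Sigma'$ are compatible if and only if $G_0$ has a good labelling.

\paragraph{Discs.}
We next enforce the walks by balanced cycles, while adding only boundedly many vertices.
The method, identifying the colour classes of a plane graph and then choosing labels generically, is from \cite{DFP14}.

For each walk in $\Ww$, of length $\ell$ say, take a triangulated disc with an $\ell$-cycle as boundary and with the following property.
\begin{itemize}
\item[($*$)] If two boundary vertices are joined by a path with at most five inner vertices, all in the interior of the disc, then they are consecutive on the boundary.
\end{itemize}
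To construct one, take eleven concentric cycles of length $10\ell$.
Join position $i$ of each to positions $i$ and $i+1$ of the next, and join a new vertex to all of the innermost cycle.
Then join the $j$th boundary vertex to positions $10j,\ldots,10j+10$ of the outermost cycle.

Glue the boundary of each disc to $G_0$ along its walk, obtaining a graph $\widetilde G$.
Properly colour the interior vertices of the discs, using five colours for the discs belonging to $\Sigma$ and five others for those belonging to $\Sigma'$.
Identify each colour class to one vertex.
The result is a connected loopless graph $G$, with a number of vertices bounded in terms of $k$.

A cycle $C$ of $G$ \emph{lifts} if its edges form a cycle of $\widetilde G$.
Suppose that $C$ lifts and contains at least two vertices of $G_0$.
These divide it into edges of $G_0$ and paths through discs.
By ($*$), each of these paths has the same ends in its disc as some boundary edge, which we call its \emph{shadow}.
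Replacing each path by its shadow gives the \emph{shadow} of $C$.
This is either a cycle of $G_0$, or a single edge traversed in both directions.
In the latter case we say that the shadow is \emph{trivial}.
We say the same if $C$ lifts and has at most one vertex in $G_0$; by ($*$), it is then a cycle of one disc.

Let $\Bb$ be the set of cycles of $G$ that lift and whose shadow is trivial or matched.

\begin{lem} \label{lem:encode}
The systems $\Sigma$ and $\Sigma'$ are compatible if and only if $\Bb$ is the set of balanced cycles of some $\Gamma$-labelling of $G$.
\end{lem}

\begin{proof}
Suppose there is such a labelling.
Every triangular face of every disc is a cycle of $G$ with trivial shadow, so it is balanced.
Hence the boundary walk of each disc has label $1$.
Each cycle of $G_0$ is its own shadow, so the labelling of $G_0$ is good.

Conversely, take a good labelling of $G_0$.
As the boundary walk of each disc has label $1$, we can assign elements $\eta(u)$ to the boundary vertices of that disc so that each boundary edge $uv$ has label $\eta(u)^{-1}\eta(v)$.
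We shall extend $\eta$ to the interior vertices and label the remaining edges by the same rule.
However this is done, a cycle that lifts is balanced if and only if it lies in $\Bb$.

A cycle that does not lift passes through some coloured vertex of $G$ along two edges whose ends there are distinct in $\widetilde G$.
Call all such ends its \emph{breaks}.
Up to conjugacy, its label depends on the interior values of $\eta$ only through its breaks, each of which occurs in the product exactly once.
Choose the interior values one at a time.
When the last break of a cycle is reached, exactly one value would make that cycle balanced.
There are finitely many cycles and $\Gamma$ is infinite, so all such values can be avoided.
\end{proof}

\paragraph{Forcing the representation.}
For each vertex $v$ of $G$, add a new vertex carrying a loop and joined to $v$ by two edges.
Let $M(\Sigma,\Sigma')$ be the set system on the edges of this graph in which a set is independent when it contains no member of $\Bb$ and none of its components contains two cycles.

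\begin{lem} \label{lem:member}
The set system $M(\Sigma,\Sigma')$ is a matroid in $\Ff_\Gamma$ if and only if $\Sigma$ and $\Sigma'$ are compatible.
\end{lem}

\begin{proof}
If the systems are compatible, extend the labelling of Lemma \ref{lem:encode} so that the new loops and 2-cycles are unbalanced.

Conversely, suppose $M(\Sigma,\Sigma')\in\Ff_\Gamma$.
The members of $\Bb$ are circuits, and circuit elimination shows that $\Bb$ has the theta property.
Let $\Om$ be obtained from $(G,\Bb)$ by adding a set $L$ of unbalanced loops, one at each vertex.
The matroid $N=F(\Om)$ is connected, and $M(\Sigma,\Sigma')=N\pin{L}$ by the loop-sum construction.
By Lemma \ref{lem:pin}, $(N,L)$ has a $\Gamma$-labellable representation.
As $L$ is a basis of $N$, each vertex of this representation carries exactly one loop of $L$.
The ends of every other edge are determined by its fundamental circuit with respect to $L$.
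So the representation is $\Om$, and Lemma \ref{lem:encode} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}

\begin{proof}
Divide the ground set of $M(\Sigma,\Sigma')$ into two parts.
The second consists of the edges named by private variables of $\Sigma'$, the non-boundary edges of the discs belonging to $\Sigma'$, and the edges added for its coloured vertices.
The first consists of everything else.
It includes the unit edges and the edges named by public variables.
We call these the \emph{common} edges; their number depends only on $k$.

Make each part into a relational structure recording:
\begin{itemize}
\item the ends of each edge in the final graph, and the identity of each common edge;
\item which pairs of its edges are named by the same variable;
\item for each colour, which pairs of its edges share an end of that colour in $\widetilde G$;
\item which sequences of at most six of its edges form a path through a disc between distinct boundary vertices, and the shadow of each such path.
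\end{itemize}
A shadow either lies in the same part as its path or is a common edge.
We use one relation symbol for each length in the first case, and one for each length and each common edge in the second.
So the signature is finite and depends only on $k$.
The first structure depends only on $\Sigma$, and the second only on $\Sigma'$.

Cycles of $G$ have bounded length.
In the disjoint union of the two structures, fixed formulas therefore say that a set is a cycle, that it lifts, and that its shadow is trivial or matched.
So independence in $M(\Sigma,\Sigma')$ is given by a fixed formula.
Substitute it into a sentence characterising $\Ff_\Gamma$.
By Lemma \ref{lem:member}, the resulting sentence holds in the disjoint union exactly when the systems are compatible.
Apply Theorem \ref{thm:composition}, and let $\tau(\Sigma)$ be the pair of values that $\Sigma$ yields as a first and as a second system.
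\end{proof}

\section{Proofs of Theorems \ref{thm:classification} and \ref{thm:necessary}} \label{sec:proofrest}

\subsection{Categoricity}

The passage from Theorem \ref{thm:index} to $\aleph_0$-categoricity follows a route known from constraint satisfaction \cite{BHM,BKR}.
We use two standard facts about a universal theory $T$ in a countable language \cite[Section 8.2]{Hodges}.
First, every countable model of $T$ extends to a countable existentially closed model.
Second, if an existential formula $\varphi$ fails at a tuple of an existentially closed model, then that tuple satisfies an existential formula $\psi$ such that $\varphi\wedge\psi$ is satisfiable in no model of $T$.

\begin{proof}[Proof of Theorem \ref{thm:necessary}(1)]
Let $T$ be the set of universal first-order sentences true in $\Gamma$.
Extend a countable elementary subgroup of $\Gamma$ to a countable existentially closed model $\Gamma^*$ of $T$.
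Then $\Gamma$ and $\Gamma^*$ satisfy the same existential sentences.
By the \emph{type} of a tuple in $\Gamma^*$ we mean the set of existential formulas it satisfies.

\begin{claim}
For each $k$, the $k$-tuples of $\Gamma^*$ have finitely many types.
\end{claim}

It suffices to consider tuples of non-identity elements.
We use only $k$-systems whose four distinguished subsets are empty.
Say that such a system \emph{holds at} a tuple if it has a solution in $\Gamma^*$ with that tuple as its public values.
On our tuples, each existential formula is equivalent to a finite disjunction of systems.
To see this, name each word occurring in an inequation by a new variable, and split into cases according to which quantified variables equal each other or $1$.

Let $\sigma(\mathbf a)$ be the set of values $\tau(\Sigma)$ over the systems $\Sigma$ that hold at $\mathbf a$.
We show that $\sigma(\mathbf a)$ determines the type of $\mathbf a$.
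Suppose $\sigma(\mathbf a)=\sigma(\mathbf b)$, but some existential formula holds at $\mathbf b$ and fails at $\mathbf a$.
By the second fact above, there are incompatible systems $\Sigma$ and $\Sigma'$ holding at $\mathbf b$ and $\mathbf a$ respectively.
Some $\Sigma''$ with $\tau(\Sigma'')=\tau(\Sigma)$ holds at $\mathbf a$.
Then $\Sigma''$ and $\Sigma'$ can be solved together in $\Gamma^*$, and hence in $\Gamma$.
This contradicts Theorem \ref{thm:index} and proves the claim.

By the second fact again, no type properly contains another.
So each type contains a formula belonging to no other type.
Let $\mathbf a$ and $\mathbf b$ have the same type, let $c\in\Gamma^*$, and let $\theta(\mathbf x,y)$ be such a formula for the type of $(\mathbf a,c)$.
Then $\exists y\,\theta$ holds at $\mathbf b$, so some $(\mathbf b,d)$ has the same type as $(\mathbf a,c)$.
Going back and forth gives an automorphism taking $\mathbf a$ to $\mathbf b$.
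Thus $\Gamma^*$ is $\aleph_0$-categorical.

Distinct elements $c$ of the subgroup generated by $\mathbf a$ give distinct types of $(\mathbf a,c)$.
So for each $k$, the $k$-generated subgroups of $\Gamma^*$ have order at most some $n$.
This is a universal statement: the words of length at most $n$ in any $k$ elements take at most $n$ values.
Hence it holds in $\Gamma$, and both groups are locally finite.
Containing a given finite group is an existential statement, so $\Gamma$ and $\Gamma^*$ are locally equivalent.
\end{proof}

\subsection{Symplectic sequences}

We now use the distinguished subsets to make two systems compare their sizes.
We shall need the identity
\begin{equation} \label{eq:product}
[gg',hh']=[g,h][g',h'],
\end{equation}
which holds whenever each of $g,h$ commutes with each of $g',h'$.

\begin{proof}[Proof of Theorem \ref{thm:necessary}(2)]
Suppose that $\Gamma$ has arbitrarily long symplectic sequences.
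For $m,n\ge1$ we define 3-systems $\Sigma_m$ and $\Sigma_n'$.

The system $\Sigma_m$ has private variables $x_i,x_i'$ for $0\le i\le m$.
It also has a private variable for each product $x_ix_i'$ and each product $x_{i+1}x_i'$, with the equation defining it.
Its other equations say that $x_i'$ commutes with $x_i$ and (for $i<m$) with $x_{i+1}$, that $c_1=x_0$, and that $c_2=x_m$.

The system $\Sigma_n'$ has private variables $y_j,y_j'$ for $0\le j\le n$, with the corresponding products and commutation equations.
Its remaining equations are $[c_1,y_0]=c_3$ and $[c_2,y_n]=1$.
The distinguished subsets are as follows, with indices running over their full ranges.
\[
\begin{array}{c|cccc}
s & 1&2&3&4\\ \hline
X_s & \{x_i\} & \{x_i'\} & \{x_ix_i'\} & \{x_{i+1}x_i'\}\\
X_s' & \{y_j'\} & \{y_j\} & \{y_jy_j'\} & \{y_{j+1}y_j'\}
\end{array}
\]

\begin{claim}
The systems $\Sigma_m$ and $\Sigma_n'$ are compatible if and only if $m\ne n$.
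\end{claim}

Suppose $m=n$ and the systems are compatible.
The commutation equations and the first two columns allow us to apply (\ref{eq:product}) to the last two columns.
For $i<m$ this gives
\[ [x_i,y_i][x_i',y_i']=1=[x_{i+1},y_{i+1}][x_i',y_i']. \]
So $c_3=[x_0,y_0]=[x_m,y_m]=1$, which a solution does not allow.

Now let $m\ne n$.
Take a long symplectic sequence $(a_0,b_0),(a_1,b_1),\ldots$ with common commutator $z$, and put
\[ x_i=a_{2i},\quad y_i=b_{2i},\quad x_i'=b_{2i+1},\quad y_i'=a_{2i+1} \qquad (0 \le i\le\max\{m,n\}). \]
Then $[x_i,y_i]=z$ and $[x_i',y_i']=z^{-1}$, and all other pairs of these elements commute.
With $c_3=z$, all the equations hold.
By (\ref{eq:product}), each $X_s$ commutes elementwise with $X_s'$.

Let $S$ be the set of all the elements $y_i$ and $y_i'$.
The identity and the private variables of $\Sigma_m$ all have different centralisers in $S$, so their values are distinct.
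By symmetry the same holds for $\Sigma_n'$.
Finally, suppose $ab=\bar b\bar a$ as in (\ref{eq:commute}).
Then $\bar a^{-1}a=\bar bb^{-1}$, which commutes with every member of $S$.
So $a$ and $\bar a$ have the same centraliser in $S$.
Hence $a=\bar a$, and then $b=\bar b$.
This proves the claim.

By Theorem \ref{thm:index}, $\tau(\Sigma_m)=\tau(\Sigma_n)$ for some $m\ne n$.
But $\Sigma_n'$ is compatible with $\Sigma_m$ and not with $\Sigma_n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:classification}}

We need Baur's description of $\aleph_0$-categorical modules.
Its application to groups with an abelian subgroup of finite index is close to work of Cherlin and Rosenstein \cite{CR}.

\begin{thm}[\cite{Baur}] \label{thm:baur}
A countable $\aleph_0$-categorical module over a countable ring is a direct sum of finite modules that fall into finitely many isomorphism classes.
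\end{thm}

Note also that finitely many sequences over a finite group show only finitely many patterns in their coordinates.
So the finitely generated subgroups of $\Gamma(H,K)$ are, up to isomorphism, the subgroups of its projections onto finitely many coordinates.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Theorem \ref{thm:main} shows that 3 implies 1, and 1 trivially implies 2.
Assume 2.
A finite group $\Gamma$ is isomorphic to $\Gamma(\Gamma,1)$, so we may suppose that $\Gamma$ is infinite.
Let $\Delta$ be a subgroup of finite index with finite derived subgroup.

\begin{claim}
The group $\Gamma$ has an abelian normal subgroup of finite index.
\end{claim}

Conjugacy classes of $\Delta$ are finite, so the centraliser in $\Delta$ of any finite subset has finite index.
Suppose that no such centraliser is abelian.
Then we can choose non-commuting pairs $(a_i,b_i)$ in $\Delta$ indefinitely, each in the centraliser of those before it.
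Infinitely many of them have the same commutator, contrary to Theorem \ref{thm:necessary}(2).
So $\Gamma$ has an abelian subgroup of finite index.
The intersection of its conjugates proves the claim.

Let $\Gamma^*$ be the group given by Theorem \ref{thm:necessary}(1).
Its finitely generated subgroups embed in $\Gamma$, so it embeds in an ultrapower of $\Gamma$.
Hence it too has an abelian normal subgroup $A_0$ of finite index.
Only finitely many subgroups contain $A_0$.
So the centraliser $C$ of $A_0$ is the centraliser of some finite set $S\subseteq A_0$.
Let $A$ be the centre of $C$.
It is abelian and normal, and it contains $A_0$.

Let $S'$ be a set of coset representatives for $A$.
The automorphisms of $\Gamma^*$ fixing $S\cup S'$ pointwise preserve $A$ and commute with the action of $\Gamma^*/A$ on it.
They have finitely many orbits on each $A^k$.
So $A$ is an $\aleph_0$-categorical module over the integral group ring of $\Gamma^*/A$.

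The set $S'$ generates a finite subgroup $H_0$.
By Theorem \ref{thm:baur}, we may write $A=A_1\oplus A_2$, where $A_1$ is a finite submodule containing $H_0\cap A$, and $A_2$ is a direct sum of infinitely many copies of one finite module $B$.
Put $H_1=A_1H_0$.
Then $H_1\cap A=A_1$, so $\Gamma^*=A_2\rtimes H_1$.
Its finitely generated subgroups are therefore those of the groups $B^n\rtimes H_1$.
These groups are the finite projections of $\Gamma(B\rtimes H_1,B)$, so 3 holds.

Finally, let $\Gamma$ be abelian.
Condition 3 implies that its exponent is finite.
Conversely, by Pr\"ufer's theorem an abelian group of finite exponent is a direct sum of cyclic groups of finitely many orders.
Let $A$ be the sum of the summands whose order occurs finitely often.
Let $B$ be the sum of one cyclic group of each remaining order.
Then $\Gamma$ is locally equivalent to $\Gamma(A\times B,B)$.
\end{proof}

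\end{document}
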